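\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bH}{\mathbb H}\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sdc}{\overset{\mathcal L(\lambda)}{\Longrightarrow}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

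\begin{center}
{\Large\bf Stable L\'evy limits for occupation time processes of inner functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a joint functional limit theorem for the occupation and waiting times of the boundary map of a parabolic inner function. The only assumption is regular variation of one interior orbit. No Markov structure, distortion bound or dynamical separation is required. The limits are the occupation times, the local time and the zero set of a strictly stable L\'evy process, although the orbit itself converges in general to a different process. When the return sequence is regularly varying of positive index, the assumption is also necessary for a non-trivial limit. As an application, every simply connected parabolic basin has Brownian limits.
\end{abstract}

\section{Introduction}

Maps with indifferent fixed points model signals in which long laminar phases alternate with short bursts. If the invariant measure is infinite, the fraction of time spent in one laminar state typically fails to converge along orbits, and one looks for its limit in law. The existing theory rests on two hypotheses. An orbit must cross a set of finite measure in order to pass from one laminar state to another (\emph{dynamical separation}), and its returns to that set must be sufficiently regular. The limits are then those of skew Bessel diffusions.

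Here we remove both hypotheses for boundary maps of inner functions, the class to which the basic example of the theory belongs. In this class the general limit is a stable L\'evy process. It is a diffusion only in the extreme case of Brownian motion.

We begin with what is known. Boole's transformation $Tx=x-1/x$ preserves the Lebesgue measure $\lambda$ on $\bR$, and $\pm\infty$ are its indifferent fixed points. For a bounded interval $Y$, write
\[
S_+(t)=\sum_{k=1}^{\fl t}1_{\{T^kx>0\}},\qquad S_Y(t)=\sum_{k=1}^{\fl t}1_{\{T^kx\in Y\}}.
\]
Aaronson \cite{A81} proved a Darling--Kac law for $S_Y(n)$, and Thaler \cite{T02} proved the arcsine law for $S_+(n)/n$. Sera \cite{S} showed that the process $(S_+(nt)/n,\,S_Y(nt)/\sqrt n)$ converges, jointly with the waiting times for $Y$, to the time spent on the positive side by a Brownian motion and a multiple of its local time. For intermittent interval maps with Darling--Kac index $\alpha\in(0,1)$, his limit is a skew Bessel diffusion of dimension $2-2\alpha$. The occupation fraction then follows Lamperti's law of index $\alpha$.

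To illustrate our main result, we give Boole's transformation infinitely many poles:
\begin{equation}\label{eq:ex}
Tx=x+\sum_{k\ge1}k^{1-\gamma}\frac{2x}{k^2-x^2},\qquad 1<\gamma<2 .
\end{equation}
This map also preserves $\lambda$, and its Darling--Kac index is $\alpha=1-1/\gamma$. However, a distant orbit can land near a pole and be thrown directly to the other end of the line. Theorem \ref{main1} gives, for a constant $C>0$ and every absolutely continuous initial law,
\begin{equation}\label{eq:intro}
\Big(\frac{S_+(nt)}{n},\ \frac{C\,S_Y(nt)}{n^{\alpha}}:t\ge0\Big)\Longrightarrow
\Big(\int_0^t1_{\{R(s)>0\}}\rd s,\ L(t):t\ge0\Big),
\end{equation}
where $R$ is the symmetric $\gamma$-stable L\'evy process and $L$ is its local time at $0$. In particular, $S_+(n)/n$ obeys L\'evy's classical arcsine law for every $\gamma$, and not Lamperti's law of index $\alpha$. The convergence \eqref{eq:intro} does not come from an invariance principle for the orbit. Indeed, $T^nx/n^{1/\gamma}$ converges to a Cauchy law, whatever the value of $\gamma$.

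More generally, we treat all parabolic inner functions that have a regularly varying interior orbit. Their boundary maps may be unbounded on every interval. Every strictly stable process with non-monotone paths occurs as a limit; see Table \ref{tab}. We also prove a converse (Theorem \ref{main2}). If the return sequence is regularly varying of positive index, then convergence of the \emph{mean} of $S_+(n)/n$ to a number in $(0,1)$ already forces the whole functional limit theorem.

\begin{table}[h]
\centering\small
\begin{tabular}{|l||l|l|}\hline
 & Separated maps \cite{S} & Inner functions (this paper)\\\hline\hline
limit process & skew Bessel diffusion & stable process, $\gamma=1/(1-\alpha)$\\\hline
time in $Y$ & Mittag-Leffler, order $\alpha$ & Mittag-Leffler, order $\alpha$\\\hline
last visit to $Y$ & Beta$(\alpha,1-\alpha)$ & Beta$(\alpha,1-\alpha)$\\\hline
time on one side & Lamperti$(\alpha,\rho)$ & Beta$(\rho,1-\rho)$\\\hline
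same, up to last visit & depends on $(\alpha,\rho)$ & uniform\\\hline
\end{tabular}
\caption{Limit laws when the mean occupation fraction of one side is $\rho$}\label{tab}
\end{table}

Earlier proofs work with the returns to a reference set. We use instead the fact that an inner function maps Cauchy laws to Cauchy laws. This shows that the rescaled orbit converges to a self-similar Markov process $M$ with Cauchy transition probabilities. The main step is Theorem \ref{thm:sign}: the processes $M$ and $R$ are intertwined by multiplication with a positive random variable, and therefore \emph{their signs have the same law}.

We now review the related literature. Occupation laws under dynamical separation are due to Thaler \cite{T02}, Thaler--Zweim\"uller \cite{TZ}, Zweim\"uller \cite{Z07}, Sera--Yano \cite{SY} and Sera \cite{S}; see also \cite{CMT}. The ergodic theory of inner functions was developed by Letac \cite{Le}, Aaronson \cite{A78,A97} and Doering--Ma\~n\'e \cite{DM}, and mixing is studied in \cite{A26}. For these maps, the limit laws of $S_Y$ alone and of the last visit to $Y$ alone follow from \cite{A81,OS,T98}. The work closest to ours is that of Jov\'e--Pawelec \cite{JP}. They obtain Darling--Kac and arcsine laws for doubly parabolic Baker domains of finite degree, and somewhat beyond, by placing the inner function in the class of AFN interval maps. Stable limits are familiar for periodic maps such as $x-\cot x$, where the orbit is an ergodic sum and behaves like a random walk \cite{AD}. To our knowledge, no limit law for $S_+$ was known for maps like \eqref{eq:ex}.

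Some of our ingredients come from probability theory. The backward chain of an inner function was studied by Letac--Malouche \cite{LM}. The scaling limits of the iterates are those of the limit theorems for monotone convolution \cite{W12,W14,AnW}. The process $M$ is dual to a Markov process with monotonically independent increments \cite{Bi,FHS}, which for $\gamma=2$ is Az\'ema's martingale. Intertwinings were studied by Rogers--Pitman \cite{RP}, and multiplicative ones by Carmona--Petit--Yor \cite{CPY}. For the starting point $0$, our intertwining reduces to a multiplication formula of Zolotarev \cite{Zo}. Theorem \ref{main2} is a counterpart of Spitzer's arcsine theorem for random walks.

Section \ref{sec:notation} fixes the setting, and Section \ref{sec:stable} introduces $R$ and $M$. The results are stated in Section \ref{sec:main}. Section \ref{sec:inter} establishes the intertwining. Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3} contain the proofs of the limit theorem, of its converse and of the applications. The Appendix lists the facts from complex analysis that we use.

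\section{Notation and assumptions for inner functions}\label{sec:notation}

Let $\bH$ be the upper half-plane. We consider functions
\begin{equation}\label{eq:F}
F(z)=z+A(z),\qquad A(z)=\beta+\int_\bR\frac{1+sz}{s-z}\,\sigma(\rd s),\qquad z\in\bH,
\end{equation}
where $\beta\in\bR$ and $\sigma\neq0$ is a finite measure, singular with respect to $\lambda$. Up to M\"obius conjugacy, and apart from automorphisms, these are exactly the \emph{parabolic} inner functions, that is, those with a boundary Denjoy--Wolff point of angular derivative $1$. The limit $Tx:=\lim_{y\downarrow0}F(x+iy)$ exists and is real for a.e.\ $x$, and $T$ preserves $\lambda$. See \cite{Le} and \cite[Chapter 6]{A97}.

Let $P_z(x):=\im z/(\pi|x-z|^2)$ be the Poisson kernel, which is a Cauchy density. Let $\widehat T$ be the transfer operator on $L^1(\lambda)$, so that $\int\widehat Tf\cdot g\,\rd\lambda=\int f\cdot g\circ T\,\rd\lambda$. Loewner's lemma states that
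\begin{equation}\label{eq:loewner}
\widehat TP_z=P_{F(z)},\qquad z\in\bH .
\end{equation}
Fix $z_0\in\bH$ and set
\[
z_n:=F^n(z_0),\quad y_n:=\im z_n,\quad b_n:=|z_n|,\quad u_n:=P_{z_n}(0),\quad a_n:=\sum_{k=1}^nu_k .
\]
When $x$ is random, $\bP$ denotes the law $P_{z_0}\rd\lambda$. Under $\bP$ the point $T^nx$ has density $P_{z_n}$, and so
\begin{equation}\label{eq:pos}
\bP[T^nx>0]=1-(\arg z_n)/\pi .
\end{equation}
By Aaronson \cite{A78}, $T$ is conservative if and only if $a_n\to\infty$. In that case $(a_n)$ is its return sequence and $T$ is exact, that is, $\|\widehat T^nf\|_1\to0$ whenever $\int f\,\rd\lambda=0$.

From \eqref{eq:F} we get $\im A(z)\ge\sigma(\bR)\im z/(1+|z|^2)$. Hence $y_n$ increases, and
\begin{equation}\label{eq:sqrt}
b_n=O(y_n)\quad\text{implies}\quad y_n\ge c\sqrt n .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. We write $\cR_p$ for the class of functions or sequences that vary regularly at infinity with index $p$, and we use the standard theory in \cite[Chapter 1]{BGT}.

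\begin{Ass}[Regular variation of an interior orbit]\label{ass}
There are $\gamma\in(0,\infty)$ and $\rho\in(0,1)$ such that
\[
b_n\in\cR_{1/\gamma}\qquad\text{and}\qquad\arg z_n\to\pi(1-\rho).
\]
\end{Ass}

By Lemma \ref{lem:scale}, this condition does not depend on $z_0$.

\begin{Rem}
The law of $T^{\fl{nt}}x/B_n$ has density $P_{z_{\fl{nt}}/B_n}$. It converges to a non-degenerate law exactly when $z_{\fl{nt}}/B_n$ converges in $\bH$. In view of \eqref{eq:sqrt}, Assumption \ref{ass} is therefore equivalent to the existence of constants $B_n>0$ for which such a limit exists for every $t>0$.
\end{Rem}

The occupation times $S_+$ and $S_Y$ are defined as in the Introduction. For a Borel set $Y$, we put
\begin{gather*}
G_Y(t):=\max\{1\le k\le t:T^kx\in Y\},\qquad D_Y(t):=\min\{k>t:T^kx\in Y\},\\
\cV_n:=\{0\}\cup\{k/n:k\ge1,\ T^kx\in Y\},
\end{gather*}
with $\max\emptyset=0$. The set $\cV_n$ records all waiting times. We regard it as an element of the compact metrizable space $\mathbb F$ of closed subsets of $[0,\infty)$ with the Fell topology. The space $D([0,\infty),\bR^d)$ carries the $J_1$-topology. The symbol $\sdc$ denotes \emph{strong distributional convergence}, that is, convergence in law under every probability measure $\nu\ll\lambda$.

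\section{Stable L\'evy processes and monotone stable processes}\label{sec:stable}

We call $(\gamma,\rho)\in(0,\infty)\times(0,1)$ \emph{admissible} if $\gamma\rho\le1$ and $\gamma(1-\rho)\le1$. Then $\gamma\le2$. Set
\[
\zeta:=e^{i\pi(1-\rho)},\qquad\kappa:=e^{i\pi\gamma(1/2-\rho)},\qquad\alpha:=1-1/\gamma ,
\]
and note that $\re\kappa>0$. Let $R$ be the L\'evy process started at $0$ with
\[
\bE\,e^{i\xi R(t)}=\exp(-t\kappa\xi^\gamma),\qquad\xi>0 .
\]
Up to scale, these are all the strictly stable processes with non-monotone paths, and $\rho=\bP[R(t)>0]$. The density of $R(t)$ is continuous and at most $Ct^{-1/\gamma}$. Put
\[
Z(t):=\int_0^t1_{\{R(s)>0\}}\rd s .
\]
If $\gamma>1$, then $R$ has a jointly continuous occupation density $L(t,x)$. We write $L(t):=L(t,0)$. The support $\cZ$ of $\rd L$ is the closure of the zero set of $R$. Let $G(t):=\sup(\cZ\cap[0,t])$ and $D(t):=\inf(\cZ\cap(t,\infty))$.

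\begin{Thm}[see {\cite[Chapters V, VI, VIII]{Be}} and \cite{FG}]\label{thm:known}
The law of $Z(1)$ is {\rm Beta}$(\rho,1-\rho)$. If $\gamma>1$, then the inverse of $L$ is an $\alpha$-stable subordinator, $G(1)$ has law {\rm Beta}$(\alpha,1-\alpha)$, and $Z(G(1))/G(1)$ is uniform on $[0,1]$.
\end{Thm}

We turn to the second process. The function $(z/\zeta)^\gamma$ maps $\bH$ conformally onto the sector $\{-\pi\gamma(1-\rho)<\arg w<\pi\gamma\rho\}$. By admissibility, this sector is invariant under $w\mapsto w+t$ for $t\ge0$. Thus
\begin{equation}\label{eq:Ft}
F_t(z):=\zeta\big((z/\zeta)^\gamma+t\big)^{1/\gamma}
\end{equation}
defines a semigroup of holomorphic self-maps of $\bH$, which extend continuously to $\bH\cup\bR$. With principal branches,
\begin{equation}\label{eq:Ft2}
(-iF_t(z))^\gamma=(-iz)^\gamma+t\kappa .
\end{equation}
We have $F_t(0)=t^{1/\gamma}\zeta$. For $y\ge0$, the number $y^\gamma+t\kappa$ has modulus at least $t$ and argument between $0$ and $\arg\kappa$. Hence
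\begin{equation}\label{eq:ImFt}
\im F_t(iy)\ge t^{1/\gamma}\sin(\pi\rho),\qquad y\ge0 .
\end{equation}

For $x\in\bR$, let $Q_t(x,\cdot)$ be the law whose characteristic function at $\xi>0$ is $e^{i\xi F_t(x)}$. It has density $P_{F_t(x)}$ if $F_t(x)\in\bH$, and it is a point mass otherwise. Apply Poisson's formula to the bounded holomorphic function $e^{i\xi F_t}$. It shows that $(Q_t)$ is a Markov semigroup, and that its action $\widehat Q_t$ on densities satisfies
\begin{equation}\label{eq:Q}
\widehat Q_tP_z=P_{F_t(z)} .
\end{equation}

\begin{Def}[Monotone stable process]
We denote by $M$ the Markov process with transition kernels $Q_t$ started at $0$. It is stochastically continuous, and we take a measurable version.
\end{Def}

All marginals of $M$ are Cauchy laws. Therefore $M$ and $R$ have different laws, except when $\gamma=1$, where they coincide.

\section{Main results}\label{sec:main}

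\subsection{Functional limit theorem and its converse}

\begin{Thm}[Functional convergence of occupation and waiting times]\label{main1}
Let $F$ be given by \eqref{eq:F}, and let Assumption \ref{ass} hold. Then $(\gamma,\rho)$ is admissible, and
\begin{equation}\label{eq:main1}
\Big(\frac1nS_+(nt):t\ge0\Big)\sdc(Z(t):t\ge0)\quad\text{in }D([0,\infty),\bR).
\end{equation}
If $\gamma>1$, then for every bounded Borel set $Y$ with $\lambda(Y)>0$,
\begin{equation}\label{eq:main2}
\bigg(\Big(\frac1nS_+(nt),\ \frac{\Gamma(1+1/\gamma)\,b_n}{\lambda(Y)\,n}S_Y(nt):t\ge0\Big),\ \cV_n\bigg)
\sdc\Big(\big(Z(t),L(t):t\ge0\big),\ \cZ\Big)
\end{equation}
in $D([0,\infty),\bR^2)\times\mathbb F$.
\end{Thm}

The proof occupies Sections \ref{sec:inter} and \ref{sec:proof1}. A fixed $t>0$ almost surely lies outside $\cZ$. So the continuous mapping theorem and Theorem \ref{thm:known} give the following.

\begin{Cor}[Marginal convergence]
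Under Assumption \ref{ass}, $S_+(n)/n$ converges strongly in distribution to the {\rm Beta}$(\rho,1-\rho)$ law. If $\gamma>1$, then the finite-dimensional laws of $(G_Y(nt)/n,D_Y(nt)/n)$ converge to those of $(G(t),D(t))$, jointly with \eqref{eq:main2}, and $S_+(G_Y(n))/G_Y(n)$ converges to the uniform law.
\end{Cor}

The variance of Beta$(\rho,1-\rho)$ is $\rho(1-\rho)/2$, whereas Lamperti's law of index $\alpha$ and mean $\rho$ has variance $(1-\alpha)\rho(1-\rho)$. The two laws thus differ whenever $1<\gamma<2$.

The hypothesis of the next theorem is the usual one for the Darling--Kac law.

\begin{Thm}[Necessity]\label{main2}
Let $F$ be given by \eqref{eq:F}. Suppose that $a_n\in\cR_\alpha$ for some $\alpha>0$, and let $\rho\in(0,1)$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $S_+(n)/n$ converges strongly in distribution to a law with mean $\rho$.
\item[\rm(ii)] $n^{-1}\int S_+(n)\,\rd\nu\to\rho$ for some probability measure $\nu\ll\lambda$.
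\item[\rm(iii)] $\alpha\le1/2$, and Assumption \ref{ass} holds with this $\rho$ and $\gamma=1/(1-\alpha)$.
\end{itemize}
\end{Thm}

We prove this in Section \ref{sec:proof2}. If $T$ is odd, then (ii) holds with $\rho=1/2$ for any symmetric $\nu$. Hence:

\begin{Cor}
If $T$ is odd and its return sequence is regularly varying of positive index, then $S_+(n)/n$ converges strongly in distribution to L\'evy's arcsine law.
\end{Cor}

\subsection{Application to generalized Boole maps and parabolic basins}

Assumption \ref{ass} can be checked without iterating $F$.

\begin{Prop}\label{prop:crit}
Let $(\gamma,\rho)$ be admissible and let $\Psi\in\cR_\gamma$. If
\[
A(iy)\sim\frac{i\kappa y}{\gamma\Psi(y)}\qquad(y\to\infty),
\]
then Assumption \ref{ass} holds, and $\Psi(b_n)\sim n$.
\end{Prop}

\begin{Ex}[Brownian limits]
Let $F(z)=z-\int(z-s)^{-1}\tau(\rd s)$, where $\tau\ne0$ is any finite singular measure. Then $A(iy)\sim i\tau(\bR)/y$. Thus $\gamma=2$, $\rho=1/2$ and $b_n\sim\sqrt{2\tau(\bR)n}$. The choice $\tau=\delta_0$ gives Boole's transformation. One may also take a measure with a dense set of atoms, and then $T$ is unbounded on every interval.
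\end{Ex}

\begin{Ex}[All stable limits occur]
For the map \eqref{eq:ex}, with any $\gamma\in(0,2)$, a Riemann sum gives $A(iy)\sim i\pi y^{1-\gamma}/\sin(\pi\gamma/2)$. This proves \eqref{eq:intro}.

For a general admissible pair with $\gamma<2$, the function $A_0(z):=i\kappa\gamma^{-1}(-iz)^{1-\gamma}$ maps $\bH$ into $\bH$. Its Nevanlinna representation is
\[
A_0(z)=\beta_0+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)\tau(\rd s),
\]
where $\tau$ has a density that is $O(|s|^{1-\gamma})$. Replace $1/(s-z)$ by $1/(\fl s-z)$. The resulting function $A$ has the form \eqref{e q:F} with $\sigma$ carried by the integers, and $A(iy)-A_0(iy)=O(y^{-\gamma})$. So Proposition \ref{prop:crit} applies with $\Psi(y)=y^\gamma$.
\end{Ex}

Finally, let $f$ be a rational, entire or meromorphic function, and let $U$ be a simply connected invariant Fatou component of $f$. For a conformal map $\phi:\bH\to U$, the function $F=\phi^{-1}\circ f\circ\phi$ is inner. Its boundary map describes the action of $f$ on $\partial U$ with respect to harmonic measure \cite{DM}.

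\begin{Thm}[Parabolic basins]\label{main3}
Suppose that $U$ is an immediate basin of a parabolic fixed point, and choose $\phi$ so that the Denjoy--Wolff point of $F$ is $\infty$. Then $F$ has the form \eqref{eq:F} and satisfies Assumption \ref{ass} with $\gamma=2$ and $\rho=1/2$. Consequently \eqref{eq:main2} holds with $R$ a Brownian motion.
\end{Thm}

Nothing is assumed here about the degree of $f$ on $U$ or about its singular values. Proposition \ref{prop:crit} and Theorem \ref{main3} are proved in Section \ref{sec:proof3}.

\section{Intertwining of the two stable processes}\label{sec:inter}

Fix an admissible pair $(\gamma,\rho)$. Let $V$ be a positive random variable, independent of everything else, such that for $\re w\ge0$
\[
\bE\,e^{-wV}=e^{-w^\gamma}\quad\text{if }\gamma\le1,\qquad
\bE\,e^{-wV^\gamma}=e^{-w^{1/\gamma}}\quad\text{if }\gamma>1 .
\]
So $V$ or $V^\gamma$ is a one-sided stable variable, and $V=1$ if $\gamma=1$. For $\gamma>1$, the formula for negative moments of such variables gives
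\begin{equation}\label{eq:V}
\bE[V^{-1}]=1/\Gamma(1+1/\gamma).
\end{equation}
Let $K(x,\cdot)$ be the law of $Vx$, and let $\Pi_t(x,\cdot)$ be the law of $x+R(t)$. Kernels are composed from left to right.

\begin{Lem}[Intertwining relation]\label{lem:inter}
If $\gamma\le1$, then $Q_tK=K\Pi_t$. If $\gamma>1$, then $KQ_t=\Pi_tK$.
\end{Lem}

\begin{proof}
We compare characteristic functions at $\xi>0$. If $\gamma\le1$, then \eqref{eq:Ft2} gives
\[
\bE\,e^{i\xi VF_t(x)}=\exp\big(-\xi^\gamma(-ix)^\gamma-t\kappa\xi^\gamma\big)=\bE\,e^{i\xi(Vx+R(t))},
\]
which is the assertion.

If $\gamma>1$, the assertion is the case $z\in\bR$ of the identity
\begin{equation}\label{eq:key}
\bE\exp\big(i\xi F_t(Vz)\big)=\bE\exp\big(i\xi Vz-t\kappa(\xi V)^\gamma\big).
\end{equation}
Both sides are holomorphic in $\bH$ and continuous on $\bH\cup\bR$, because the integrands are bounded by $1$. It therefore suffices to take $z=iy$ with $y>0$. Let $V'$ be an independent copy of $V$. Since $\re(V^\gamma y^\gamma+t\kappa)>0$, the left-hand side equals
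\begin{align*}
\bE\exp\big(-\xi(V^\gamma y^\gamma+t\kappa)^{1/\gamma}\big)
&=\bE\exp\big(-(\xi V')^\gamma(V^\gamma y^\gamma+t\kappa)\big)\\
&=\bE\exp\big(-\xi V'y-t\kappa(\xi V')^\gamma\big).
\end{align*}
In the last step we integrated over $V$. This is the right-hand side of \eqref{eq:key}.
\end{proof}

\begin{Thm}[Equality of the sign processes]\label{thm:sign}
The processes $\sgn M$ and $\sgn R$ have the same finite-dimensional laws. If $\gamma>1$ and $0<t_1<\dots<t_m\le t$, then moreover
\begin{equation}\label{eq:sign}
\big((\sgn M(t_j))_{j=1}^m,\ M(t)\big)\overset{\rm d}=\big((\sgn R(t_j))_{j=1}^m,\ VR(t)\big).
\end{equation}
\end{Thm}

\begin{proof}
Let $J_1,J_2,\dots$ be operators of multiplication by functions of $\sgn x$. They commute with $K$ because $V>0$. Also $\delta_0K=\delta_0$. For $\gamma>1$, we insert $K$ after $\delta_0$ and move it to the right by Lemma \ref{lem:inter}:
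\[
\delta_0Q_{s_1}J_1\cdots Q_{s_m}J_mQ_s=\delta_0\Pi_{s_1}J_1\cdots\Pi_{s_m}J_m\Pi_sK .
\]
This is \eqref{eq:sign}. For $\gamma\le1$, the same argument applies with $Q$ and $\Pi$ interchanged.
\end{proof}

The identification extends to the local times.

\begin{Prop}\label{prop:loc}
Let $\gamma>1$. As $\eps\downarrow0$, the finite-dimensional laws of
\[
\Big(\int_0^t1_{\{M(s)>0\}}\rd s,\ \int_0^tP_{i\eps}(M(s))\,\rd s\Big)
\]
converge to those of $\big(Z(t),\,L(t)/\Gamma(1+1/\gamma)\big)$.
\end{Prop}

\begin{proof}
We use moments. A mixed moment of these variables is an integral, over a bounded set of times, of expressions of the form
\[
e_\eps^M:=\bE\Big[\prod_{s\in I}1_{\{M(s)>0\}}\prod_{j=1}^rP_{i\eps}(M(\tau_j))\Big].
\]
Here $I$ is finite and $0=\tau_0<\tau_1<\dots<\tau_r$, and we may assume that all the times are distinct. Put $\Delta_j:=\tau_j-\tau_{j-1}$, and define $e_\eps^R$ in the same way from $R$.

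\emph{An integrable bound.} Suppose that a density $h$ is at most $B$. By \eqref{eq:Q} and \eqref{eq:ImFt},
\[
\widehat Q_u(hP_{i\eps})\le BP_{F_u(i\eps)}\le CBu^{-1/\gamma}.
\]
The density of $M(u)$ is also at most $Cu^{-1/\gamma}$. Dropping the indicators and using induction, we obtain
\begin{equation}\label{eq:dom}
e_\eps^M\le C^r\prod_{j=1}^r\Delta_j^{-1/\gamma}.
\end{equation}
This remains true if the $r$ kernels have different widths. The same bound holds for $e_\eps^R$. It is locally integrable because $\gamma>1$.

\emph{The limit for $R$.} For $1\le j\le r+1$, let $\Phi_j$ be the product of the indicators whose times lie in $(\tau_{j-1},\tau_j)$, where $\tau_{r+1}=\infty$. We view $\Phi_j$ as a functional of the path shifted by $\tau_{j-1}$. For $j\le r$, let $w_j(x,\cdot)$ be the density of the measure $\bE_x[\Phi_j(R);R(\Delta_j)\in\cdot\,]$. Stable densities are bounded and continuous, and translation is continuous in $L^1$. So $w_j$ is bounded and jointly continuous, and $x\mapsto\bE_x\Phi_{r+1}(R)$ is continuous. The Markov property gives
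\begin{equation}\label{eq:eR}
e_\eps^R\to\bE[\Phi_{r+1}(R)]\prod_{j=1}^rw_j(0,0).
\end{equation}

\emph{The limit for $M$.} Let $g_\eps:=P_{i\eps}1_{[-\sqrt\eps,\sqrt\eps]}$. By \eqref{eq:tail} and \eqref{eq:dom}, replacing each $P_{i\eps}$ by $g_\eps$ changes $e_\eps^M$ by $O(\sqrt\eps)$. For fixed $u>0$, we have $F_u(x)\to F_u(0)\in\bH$ as $x\to0$. By \eqref{eq:harnack}, the ratio $P_{F_u(x)}/P_{F_u(0)}$ therefore tends to $1$ uniformly on $\bR$. So at each time $\tau_j$ we may restart $M$ from $0$, at the cost of a factor $1+o(1)$:
\[
e_\eps^M=(1+o(1))\,\bE[\Phi_{r+1}(M)]\prod_{j=1}^r\bE\big[\Phi_j(M)g_\eps(M(\Delta_j))\big]+o(1).
\]
By \eqref{eq:sign}, \eqref{eq:V} and dominated convergence,
\[
\bE\big[\Phi_j(M)g_\eps(M(\Delta_j))\big]
=\bE\Big[\frac1V\int g_\eps(x)\,w_j(0,x/V)\,\rd x\Big]\to\frac{w_j(0,0)}{\Gamma(1+1/\gamma)} .
\]
Thus $\lim e_\eps^M=\Gamma(1+1/\gamma)^{-r}\lim e_\eps^R$.

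Finally, $\int_0^tP_{i\eps}(R(s))\,\rd s=\int P_{i\eps}(x)L(t,x)\,\rd x\to L(t)$ almost surely. By the bound \eqref{eq:dom} for $R$, the $r$th moment of this integral is at most $r!\,(Ct^\alpha)^r/\Gamma(1+r\alpha)$. Hence the mixed moments for $M$ converge to those of $(Z,L/\Gamma(1+1/\gamma))$, and these determine the law.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

Assumption \ref{ass} is in force throughout this section. We write $d$ for the hyperbolic distance on $\bH$.

\subsection{Scaling limit of the orbit}

\begin{Lem}\label{lem:scale}
The pair $(\gamma,\rho)$ is admissible, and the following hold.
\begin{itemize}
\item[\rm(a)] If $m_n/n\to t>0$, then $F^{m_n}(b_nz)/b_n\to F_t(z)$ locally uniformly in $\bH$.
\item[\rm(b)] $F^n(z)/b_n\to\zeta$ for every $z\in\bH$. Moreover $\|\widehat T^nf\|_1\to0$ if $\int f\,\rd\lambda=0$.
\item[\rm(c)] $\im F^m(iy)\ge c\,b_m$ for all $y\ge1$ and $m\ge0$.
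\end{itemize}
\end{Lem}

\begin{proof}
(a) The functions $F^{m_n}(b_n\,\cdot)/b_n$ are self-maps of $\bH$, and they send $z_{\fl{ns}}/b_n$ to $z_{\fl{ns}+m_n}/b_n$. So they form a normal family, and every limit $H$ is a self-map of $\bH$ with
\[
H(s^{1/\gamma}\zeta)=(s+t)^{1/\gamma}\zeta,\qquad s>0 .
\]
By the identity theorem, $(H(z)/\zeta)^\gamma=(z/\zeta)^\gamma+t$ throughout $\bH$, and the left-hand side has no zero. If $\gamma\rho>1$ or $\gamma(1-\rho)>1$, then the right-hand side vanishes at a point of $\bH$ with $\arg(z/\zeta)=\pm\pi/\gamma$. Hence $(\gamma,\rho)$ is admissible, and $H=F_t$.

(b) The distance $d(F^nz,z_n)$ is non-increasing, so $F^n(z)/b_n$ stays in a compact set $\mathcal K\subset\bH$. By (a), the limit of this distance is at most $\sup_{w\in\mathcal K}d(F_tw,F_t\zeta)$ for every $t>0$. This bound tends to $0$ as $t\to\infty$, by \eqref{eq:Ft}. The first claim follows. By \eqref{eq:loewner} and \eqref{eq:harnack} we then have $\|\widehat T^n(P_z-P_{z_0})\|_1\to0$. The second claim follows because Poisson kernels span a dense subspace of $L^1$.

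(c) We have $z_k/b_k\to\zeta$, $b_k\to\infty$ and $b_{k+1}/b_k\to1$. So for each $y\ge1$ there is $k$ with $d(iy,z_k)\le C$. Then $\im F^m(iy)\ge e^{-C}y_{k+m}\ge e^{-C}y_m\ge c\,b_m$.
\end{proof}

\begin{Prop}[Convergence of the orbit]\label{prop:orbit}
For $0<t_1<\dots<t_m$ and bounded Borel functions $g_1,\dots,g_m$,
\[
\bE\prod_{j=1}^mg_j\big(T^{\fl{nt_j}}x/b_n\big)\to\bE\prod_{j=1}^mg_j(M(t_j)).
\]
\end{Prop}

\begin{proof}
The density of $T^{\fl{nt_1}}x/b_n$ converges in $L^1$ to $P_{F_{t_1}(0)}$. Let $m_n/n\to t>0$. The transfer operator of $x\mapsto T^{m_n}(b_nx)/b_n$ is a contraction of $L^1$. By \eqref{eq:loewner} and Lemma \ref{lem:scale}(a), its value at $P_z$ converges in $L^1$ to $\widehat Q_tP_z$. By density, these operators converge strongly to $\widehat Q_t$. Apply them and the multiplications by $g_j$ alternately.
\end{proof}

\subsection{Occupation times}

For $y>0$, set
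\[
\Lambda_n^y(t):=\frac{b_n}n\sum_{k=1}^{\fl{nt}}P_{iy}(T^kx).
\]
Then $\Lambda_n^{\eps b_n}(t)=n^{-1}\sum_{k\le nt}P_{i\eps}(T^kx/b_n)$. For fixed $\eps>0$, both this sum and $S_+(nt)/n$ are time averages of bounded functions of the rescaled orbit. Proposition \ref{prop:orbit} and bounded convergence give convergence of all their mixed moments. Therefore, under $\bP$ and in finite-dimensional law,
\begin{equation}\label{eq:meso}
\Big(\frac1nS_+(nt),\ \Lambda_n^{\eps b_n}(t)\Big)\to
\Big(\int_0^t1_{\{M(s)>0\}}\rd s,\ \int_0^tP_{i\eps}(M(s))\,\rd s\Big).
\end{equation}
By Theorem \ref{thm:sign}, the first component of the limit has the same mixed moments as $Z$, and hence the same law. The next lemma passes from the width $\eps b_n$ to the width $1$.

\begin{Lem}\label{lem:L2}
If $\gamma>1$, then for every $t>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\bE\big(\Lambda_n^1(t)-\Lambda_n^{\eps b_n}(t)\big)^2=0 .
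\]
\end{Lem}

\begin{proof}
For $y,y'\in\{1,\eps b_n\}$, $j\ge1$ and $m\ge0$, put
\[
I(j,m):=b_n^2\,\bE\big[P_{iy}(T^jx)P_{iy'}(T^{j+m}x)\big]
=b_n^2\int P_{z_j}\,P_{iy}\,(P_{iy'}\circ T^m)\,\rd\lambda .
\]
We expand the square. It suffices to show that the terms with $m=0$ are negligible, and that $n^{-2}\sum_{j+m\le nt}I(j,m)$ has the same iterated limit for all four choices of $(y,y')$.

We have $P_{z_j}\le C/b_j$. Also, by \eqref{eq:loewner} and Lemma \ref{lem:scale}(c),
\begin{equation}\label{eq:two}
\int P_{ih}\,(P_{iy'}\circ T^m)\,\rd\lambda=P_{F^m(ih)+iy'}(0)\le C/b_m,\qquad h\ge1 .
\end{equation}
Hence $I(j,m)\le Cb_n^2/(b_jb_m)$. Karamata's theorem gives $\sum_{j\le\delta n}b_j^{-1}\sim\delta^\alpha n/(\alpha b_n)$. So the terms with $j\le\delta n$ or $m\le\delta n$ contribute $O(\delta^\alpha)$ as $n\to\infty$, uniformly in $\eps$.

Now let $j,m>\delta n$. As a function of $x/b_n$, the function $b_nP_{z_j}(x)$ is bounded and Lipschitz, with constants depending only on $\delta$ and $t$. We use the Lipschitz bound for $|x|\le\sqrt\eps\,b_n$ and the inequality \eqref{eq:tail} elsewhere. This gives
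\[
|b_nP_{z_j}-b_nu_j|\,P_{iy}\le C_\delta\sqrt\eps\,\big(P_{iy}+P_{i\sqrt\eps b_n}\big).
\]
Together with \eqref{eq:two}, it yields
\[
I(j,m)=b_nu_j\cdot b_nP_{F^m(iy)+iy'}(0)+O_\delta(\sqrt\eps).
\]
Let $j/n\to s$ and $m/n\to v$, and put $p(s):=P_{F_s(0)}(0)$. By Lemma \ref{lem:scale}(a) and (b), the main term tends to $p(s)P_{F_v(i\eta)+i\eta'}(0)$. Here $\eta,\eta'\in\{0,\eps\}$ are the limits of $y/b_n$ and $y'/b_n$. As $\eps\downarrow0$, this tends to $p(s)p(v)$, uniformly for $s,v\in[\delta,t]$. The iterated limit is thus $\iint_{s+v\le t}p(s)p(v)\,\rd s\,\rd v$ in all four cases.
\end{proof}

\subsection{Waiting times}

Let $\gamma>1$. Then $u_n\sim\sin(\pi\rho)/(\pi b_n)\in\cR_{\alpha-1}$, so $T$ is conservative and ergodic. The next lemma is a case of Thaler's theorem \cite{T98}. We include the short argument.

\begin{Lem}\label{lem:DL}
For $Y$ as in Theorem \ref{main1} and $0<s<1$, we have $\bP[G_Y(n)\le sn]\to\bP[G(1)\le s]$.
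\end{Lem}

\begin{proof}
Let $\varphi$ be the first return time to $Y$, and put $q_m:=\lambda(Y\cap\{\varphi>m\})$. This sequence decreases to $0$. Since $P_{z_k}/u_k\to1$ uniformly on $Y$, we have
\[
\bP[G_Y(n)=k]=\int_{Y\cap\{\varphi>n-k\}}P_{z_k}\,\rd\lambda=(1+o(1))\,u_kq_{n-k}
\]
as $k\to\infty$, uniformly in $n\ge k$. Almost every orbit visits $Y$ infinitely often, so $\sum_{k\le n}u_kq_{n-k}\to1$. Karamata's Tauberian theorem and the monotonicity of $q$ give $q_n\sim\sin(\pi\alpha)/(\pi nu_n)$. Summing over $k\le sn$, we obtain the limit
\[
\frac{\sin(\pi\alpha)}\pi\int_0^sv^{\alpha-1}(1-v)^{-\alpha}\rd v=\bP[G(1)\le s].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We first work under $\bP$. For non-decreasing processes with continuous limits, finite-dimensional convergence implies convergence in law, locally uniformly in time. So \eqref{eq:meso} gives \eqref{eq:main1}.

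Let $\gamma>1$. We combine \eqref{eq:meso}, Proposition \ref{prop:loc} and Lemma \ref{lem:L2} with the approximation theorem \cite[Theorem 3.2]{Bil}. It follows that $(S_+(n\,\cdot)/n,\Lambda_n^1)$ converges to $(Z,L/\Gamma(1+1/\gamma))$, first in finite-dimensional law and hence as a process. By Hopf's ratio ergodic theorem, $S_Y(m)\sim\lambda(Y)\sum_{k\le m}P_i(T^kx)$ a.e. This proves the convergence of the first component in \eqref{eq:main2}.

Since $\mathbb F$ is compact, it remains to identify the subsequential limits $((Z,L),\cV)$. We may assume that the convergence is almost sure. If $L(t)>L(s)$, then $\cV_n$ meets $[s,t]$ for large $n$, and so does $\cV$. Hence $\cZ\subset\cV$. On the other hand, missing an open interval is a closed condition in $\mathbb F$. By Lemma \ref{lem:DL}, for $0<s<t$,
\[
\bP[\cV\cap(s,t)=\emptyset]\ge\lim_{n\to\infty}\bP[G_Y(nt)\le ns]=\bP[\cZ\cap(s,t)=\emptyset].
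\]
The event on the left is contained in the event on the right, so they coincide almost surely. Taking all rational $s<t$, we get $\cV=\cZ$.

Finally, let $\nu=f\,\rd\lambda$ be a probability measure, and let $W_n$ be the left-hand side of \eqref{eq:main1} or \eqref{eq:main2}. Fix $m$. The paths in $W_n$ and $W_n\circ T^m$ differ uniformly by $o(1)$, and the sets are at Hausdorff distance at most $m/n$. So for every bounded uniformly continuous function $\Phi$,
\[
\limsup_{n\to\infty}\Big|\int\Phi(W_n)\,(f-P_{z_0})\,\rd\lambda\Big|\le\|\Phi\|_\infty\|\widehat T^m(f-P_{z_0})\|_1 .
\]
The right-hand side tends to $0$ as $m\to\infty$, by Lemma \ref{lem:scale}(b).
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

In this section we do not impose Assumption \ref{ass}. Let $v_n:=z_{n+1}-z_n=A(z_n)\in\bH$. The first lemma shows that this velocity can change substantially only if the height does.

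\begin{Lem}\label{lem:vel}
For all $n$, we have $|\log v_{n+1}-\log v_n|\le C\log(y_{n+1}/y_n)$.
\end{Lem}

\begin{proof}
Put $\delta:=d(z_0,z_1)$, so that $d(z_n,z_{n+1})\le\delta$. Hyperbolic balls are Euclidean discs. Therefore every point $z$ of the segment $[z_n,z_{n+1}]$ satisfies $d(z,z_n)\le\delta$. Since $A$ is a self-map of $\bH$, we also have $d(A(z),v_n)\le\delta$. By \eqref{eq:SP} and \eqref{eq:harnack},
\[
\Big|\frac{A'(z)}{A(z)}\Big|\le\frac{\im A(z)}{|A(z)|\im z}\le e^{2\delta}\frac{\im v_n}{|v_n|\im z}.
\]
Along the segment, $(\im v_n/|v_n|)\,|\rd z|=\rd(\im z)$. Integration gives the claim.
\end{proof}

\begin{Lem}\label{lem:window}
Suppose that $n^{-1}\sum_{k\le n}\arg z_k\to\theta\in(0,\pi)$. For each $B>1$ there is $C_B$ such that, for all large $n$ with $y_{2n}\le By_n$,
\[
|z_k|+n|v_k|\le C_B\,y_n\qquad(n\le k\le2n).
\]
\end{Lem}

\begin{proof}
Consider only those $n$ with $y_{2n}\le By_n$. By Lemma \ref{lem:vel}, the sequence $(v_k/|v_n|)_{n\le k\le2n}$ is bounded, is bounded away from $0$, and has bounded total variation, uniformly in $n$. So it suffices to prove that $N_n:=|z_n|+n|v_n|$ is $O(y_n)$.

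Suppose that $y_n/N_n\to0$ along a subsequence. By Helly's theorem, we may assume that $z_n/N_n\to x_1$ and that $nv_{\fl{nt}}/N_n\to v(t)$ boundedly for $t\in[1,2]$. Then, uniformly on $[1,2]$,
\[
z_{\fl{nt}}/N_n\to x(t):=x_1+\int_1^tv(s)\,\rd s .
\]
The function $x$ is real, because $y_{2n}/N_n\to0$. It does not vanish identically, because $|x_1|+|v(1)|=1$ and $|v(t)|\ge c|v(1)|$. On a closed interval where $x\neq0$, the argument of $z_{\fl{nt}}$ tends uniformly to $0$ or to $\pi$. But by hypothesis its average over that interval tends to $\theta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1} shows that (iii) implies (i), and clearly (i) implies (ii). Assume (ii). Since $a_n\to\infty$, the map $T$ is exact, and we may replace $\nu$ by $\bP$. By \eqref{eq:pos}, the hypothesis of Lemma \ref{lem:window} holds with $\theta=\pi(1-\rho)$.

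We claim that $h_n:=y_na_n/n$ is bounded above and bounded away from $0$. Recall that $u_k=y_k/(\pi|z_k|^2)$ and that $a_{2n}-a_n\sim(2^\alpha-1)a_n$. Since $u_k\le1/(\pi y_n)$ for $k\ge n$, we have $h_n\le C$. For the lower bound, let $n$ be large.
\begin{itemize}
\item If $y_{2n}\le4y_n$, then Lemma \ref{lem:window} gives $u_k\ge c/y_n$ for $n\le k\le2n$. Hence $h_n\ge c_0$ for a constant $c_0>0$.
\item If $y_{2n}>4y_n$, then $h_{2n}\ge2h_n$.
\end{itemize}
In both cases $h_{2n}\ge h_n/2$. So along the powers of $2$, the sequence $h_n$ at least doubles until it reaches $c_0$, and afterwards it stays above $c_0/2$. The monotonicity of $y_n$ and $a_n$ now proves the claim.

It follows that $y_{2n}/y_n$ is bounded. Lemma \ref{lem:window} then gives $|v_n|\le Cy_n/n$ for all large $n$, and so
\[
|\arg z_{n+1}-\arg z_n|\le|v_n|/y_n\le C/n .
\]
Hardy's Tauberian theorem for Ces\`aro means yields $\arg z_n\to\pi(1-\rho)$. Hence $u_n\sim\sin^2(\pi\rho)/(\pi y_n)$. Since $y_n$ is monotone and $a_n\in\cR_\alpha$ with $\alpha>0$, the monotone density theorem gives $y_n\in\cR_{1-\alpha}$. Thus $b_n\in\cR_{1-\alpha}$, and \eqref{eq:sqrt} forces $\alpha\le1/2$.
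\end{proof}

\section{Proofs of Proposition \ref{prop:crit} and Theorem \ref{main3}}\label{sec:proof3}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
As $y\to\infty$, the self-maps $z\mapsto\gamma\Psi(y)A(yz)/y$ of $\bH$ converge to $i\kappa(-iz)^{1-\gamma}$ on the imaginary axis. By normality, they converge locally uniformly. Write $z=\zeta e^{r+i\theta}$, and fix a small $\theta_0\in(0,\pi/(2\gamma))$. Then
\[
\log\frac{F(z)}z=\frac{e^{-i\gamma\theta}+o(1)}{\gamma\Psi(e^r)}\qquad(r\to\infty),
\]
uniformly for $|\theta|\le\theta_0$. The real and imaginary parts of this expression are the increments of $r$ and $\theta$ under $F$, and both tend to $0$.

Fix $\delta\in(0,\theta_0]$. For large $r$, one step increases $r$ and preserves the condition $|\theta|\le\delta$. If $\delta\le|\theta|\le\theta_0$, it decreases $|\theta|$ by at least a fixed multiple of the increase of $r$. So an orbit that starts far out on the ray $\theta=0$ satisfies $r_n\to\infty$ and $\theta_n\to0$.

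Consequently $r_{n+1}-r_n\sim1/(\gamma\Psi(e^{r_n}))$. By Karamata's theorem,
\[
n\sim\int_{r_0}^{r_n}\gamma\Psi(e^r)\,\rd r\sim\Psi(e^{r_n}).
\]
Thus this orbit satisfies Assumption \ref{ass}. By Lemma \ref{lem:scale}(b), every other orbit is asymptotic to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We choose coordinates in which $U\subset\mathbb C$, the parabolic point is $0$, and orbits in $U$ approach $0$ along the positive axis. Let $p$ be the number of attracting petals. By the Leau--Fatou theorem (Appendix \ref{app:B}), after a dilation we have $w_n:=\phi(z_n)\sim n^{-1/p}$. Let
\[
U_n:=n^{1/p}U,\qquad\Sigma:=\{w\neq0:|\arg w|<\pi/p\}.
\]
By the same theorem, each compact subset of $\Sigma$ lies in $U_n$ for large $n$.

Each point of $\partial\Sigma$ is a limit of points outside $U_n$. For $p\ge2$, this holds because the neighbouring petals lie in other Fatou components. For $p=1$, the complement of $U$ in the sphere is a non-degenerate continuum containing $0$. It therefore meets every small circle about $0$, and it can do so only near the negative direction.

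Write $z_n=x_n+iy_n$. Since the Denjoy--Wolff point is $\infty$, the Julia--Wolff lemma shows that $y_n$ is non-decreasing. The conformal maps
\[
\phi_n(z):=n^{1/p}\phi(x_n+y_nz)
\]
send $\bH$ onto $U_n$, and $\phi_n(i)\to1$. By the kernel theorem, every subsequence has a further subsequence along which $\phi_n^{-1}\to\psi^{-1}$, where $\psi:\bH\to\Sigma$ is conformal and $\psi(i)=1$. Along it, for every $t>0$,
\[
\frac{z_{\fl{nt}}-x_n}{y_n}=\phi_n^{-1}\big(n^{1/p}w_{\fl{nt}}\big)\to\psi^{-1}(t^{-1/p}).
\]
The limit curve is a complete geodesic of $\bH$ through $i$, and its point with parameter $t$ is at distance $\frac12|\log t|$ from $i$. Its imaginary part is non-decreasing in $t$. So the geodesic is vertical, and the limit equals $i\sqrt t$ for every subsequence.

Thus $y_n\in\cR_{1/2}$ and $x_n-x_{\fl{n/2}}=o(y_n)$. The latter gives
\[
\frac{|x_n|}{y_n}\le\big(2^{-1/2}+o(1)\big)\frac{|x_{\fl{n/2}}|}{y_{\fl{n/2}}}+o(1),
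\]
and hence $x_n/y_n\to0$. The angular derivative of $F$ at $\infty$ is $1$, for otherwise $y_n$ would grow exponentially. Also $F$ is not a translation, since $y_n\to\infty$. So $F$ has the form \eqref{eq:F}, and Assumption \ref{ass} holds with $\gamma=2$ and $\rho=1/2$.
\end{proof}

\appendix

\section{Hyperbolic distance and Poisson kernels}

The distance $d$ is induced by $|\rd z|/\im z$. A holomorphic self-map $H$ of $\bH$ does not increase $d$. In particular,
\begin{equation}\label{eq:SP}
|H'(z)|\le\im H(z)/\im z .
\end{equation}
For $z,w\in\bH$ and $x\in\bR$,
\begin{equation}\label{eq:harnack}
\frac{\im w}{\im z},\quad\frac{|w|}{|z|},\quad\frac{P_w(x)}{P_z(x)}\quad\text{all lie in }[e^{-d(z,w)},e^{d(z,w)}].
\end{equation}
We have $P_z\le1/(\pi\im z)$ and $\int P_zP_{iy}\,\rd\lambda=P_{z+iy}(0)$. A bounded function with zero Poisson integral vanishes, so the $P_z$ span a dense subspace of $L^1$. Finally, if $0<\eta\le\eps\le1$ and $|x|>\sqrt\eps$, then
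\begin{equation}\label{eq:tail}
P_{i\eta}(x)\le\frac{\eps}{\pi x^2}\le2\sqrt\eps\,P_{i\sqrt\eps}(x).
\end{equation}

\section{Petals and kernel convergence}\label{app:B}

\emph{Leau--Fatou theorem} \cite[\S10]{Mi}. Let $f(w)=w-w^{p+1}/p+O(w^{p+2})$. For each $p$th root of unity $\omega$ and each $\delta>0$, there is $r>0$ such that the orbits starting in $\{0<|w|<r,\ |\arg(w/\omega)|<\pi/p-\delta\}$ satisfy $f^n(w)\sim\omega n^{-1/p}$. Different values of $\omega$ correspond to different immediate basins.

\emph{Carath\'eodory's kernel theorem} \cite[Theorem 1.8]{Po}. Let $U_n$ and $\Sigma$ be simply connected proper subdomains of $\mathbb C$. Suppose that each compact subset of $\Sigma$ lies in $U_n$ for large $n$, and that each point of $\partial\Sigma$ is a limit of points outside $U_n$. Let $\phi_n:\bH\to U_n$ be conformal, with $\phi_n(i)$ convergent in $\Sigma$. Then a subsequence of $(\phi_n)$ converges locally uniformly to a conformal map $\psi:\bH\to\Sigma$, and the inverses converge locally uniformly to $\psi^{-1}$.

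\end{document}
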